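# A short proof of well-posedness for the logarithmic gradient flow on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira and Valencia-Guevara proved that the logarithmic energy on the circle, with or without an entropy term, generates a contracting Wasserstein gradient flow from every probability measure. Their proof constructs generalized geodesics on the circle and then invokes the metric theory of Ambrosio, Gigli and Savaré. We give a short proof of the whole theorem that uses no theory of gradient flows, metric or Hilbertian. In quantile coordinates the energy is $-\int\log g_X$, where $g_X\ge0$ is concave in $X$. The estimates then come from the optimality condition for one implicit Euler step. The same condition gives the inviscid limit with rate $\sqrt{2\nu t}$.

## 1. The theorem

Let $\mathcal P$ be the space of probability measures on $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $d$ be the quadratic Wasserstein distance, which metrizes weak convergence, and let $m$ be the uniform measure. Fix $\nu\ge0$ and $\kappa>0$, put $c=\nu+\kappa$, and define

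$$F(\mu)=\nu\,\mathcal U(\mu)-\kappa\iint\log\Big|\sin\frac{x-y}{2}\Big|\,d\mu(x)\,d\mu(y).$$

Here $\mathcal U(\mu)=\int f\log f\,dx$ if $\mu=f\,dx$, and $\mathcal U(\mu)=+\infty$ otherwise. The entropy term is omitted when $\nu=0$. Since $f\log f\ge-1/e$, we have $F\ge-2\pi\nu/e$. The associated equation is

$$u_t+2\pi\kappa\,(u\,\mathcal Hu)_x=\nu u_{xx},\tag{1}$$

where $\mathcal H$ is the periodic Hilbert transform. The functional of [FV] has $\kappa=1/\pi$, and the equation as printed there has $\kappa=1/(2\pi)$. Keeping $\kappa$ free covers both.

Given $\mu_0\in\mathcal P$ and $\tau>0$, the Jordan–Kinderlehrer–Otto scheme is

$$\mu^0=\mu_0,\qquad \mu^k=\operatorname*{argmin}_{\rho\in\mathcal P}\Big\{F(\rho)+\frac{d^2(\mu^{k-1},\rho)}{2\tau}\Big\},\qquad \mu^\tau_t=\mu^{\lfloor t/\tau\rfloor}.\tag{2}$$

A *gradient flow* is a continuous curve $(\mu_t)_{t\ge0}$ in $\mathcal P$ such that

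$$\tfrac12d^2(\mu_b,\rho)-\tfrac12d^2(\mu_a,\rho)\le\int_a^b\big(F(\rho)-F(\mu_t)\big)\,dt\tag{EVI}$$

whenever $0\le a<b$ and $F(\rho)<\infty$. This is the integrated form of the evolution variational inequality that characterizes the flow in [AGS, Theorem 4.0.4], the result used in [FV]. The two forms are equivalent for curves that are locally absolutely continuous on $(0,\infty)$.

**Theorem.** *Let $\mu_0\in\mathcal P$.*

**(i)** *Each step of (2) has a unique minimizer. As $\tau\to0$, $\mu_t^\tau$ converges locally uniformly on $[0,\infty)$ to a curve $\mu_t=S_t\mu_0$, which is the unique gradient flow starting at $\mu_0$. This curve is locally Lipschitz on $(0,\infty)$. In fact,*
$$d(\mu_a,\mu_b)\le2\sqrt c\,(\sqrt b-\sqrt a)\qquad(0\le a<b).$$

**(ii)** *$(S_t)$ is a semigroup, and $d(S_t\mu_0,S_t\rho_0)\le d(\mu_0,\rho_0)$ for all $\rho_0\in\mathcal P$.*

**(iii)** *Let $t>0$. If $\nu>0$, then $\mu_t$ is absolutely continuous. For every $\nu\ge0$, it gives no mass to sets of Hausdorff dimension less than $1/2$.*

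**(iv)** *The unique minimizer of $F$ is $m$. The function $t\mapsto d(\mu_t,m)$ is nonincreasing, and*
$$F(\mu_t)-F(m)\le\frac{d^2(\mu_0,m)}{2t}\qquad(t>0).$$

**(v)** *$S_tm=m$, and $\mu_t\to m$ as $t\to\infty$. In fact, $d^2(\mu_t,m)\le e^{-\kappa t/2}d^2(\mu_0,m)$.*

**(vi)** *If $F(\mu_0)<\infty$, then for all $t\ge0$ and $\tau>0$,*
$$d^2(\mu_t^\tau,\mu_t)\le\tau\big(F(\mu_0)-F(m)\big)\le\tau\big(F(\mu_0)+2\pi\nu/e\big).$$

Each item contains the item with the same number in the main theorem of [FV] (Theorem 4.1 of the arXiv version).

### Previous work

The proof in [FV] follows work of Carrillo, Ferreira and Precioso on the line [CFP]. It uses optimal maps on the circle and defines generalized geodesics as curves of equivalence classes of measures. It proves that $F$ and $d^2$ have suitable convexity along these curves, and then applies Theorems 4.0.4 and 4.0.7 of [AGS]. I know of no other proof of the full statement. For $\nu=0$, the argument given there for (iii) shows that $\mu_t$ has finite logarithmic energy. That excludes atoms but not every set of dimension zero, so we prove the dimension statement directly.

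The inviscid equation has also been studied through particle systems by Cépa and Lépingle [CL], and through viscosity solutions by Bertucci and Pesce [BP] and Pesce [P]. The last two papers obtain bounded densities and uniform convergence to equilibrium, which is more regularity than we prove. These approaches do not go through the scheme (2).

### What is new

The contribution is the proof. We lift the scheme to a convex subset of $L^2(0,1)$ and write both terms of the energy as one integral of $-\log g_X$. The optimality condition then becomes a bound on the *ratio* $g_Z/g_{X^k}$, inequality $(\star)$ below. By Cauchy–Schwarz it bounds the speed at time $t$ by $\sqrt{c/t}$, whatever the initial measure. Existence and Lipschitz regularity follow from Arzelà–Ascoli, with no approximation of singular data.

We use no optimal maps, generalized geodesics or metric slopes, and neither the theory of [AGS] nor the Kōmura–Brezis theorem. Apart from basic measure and Hilbert space theory, we quote only the theorems of Birkhoff, Helly, Arzelà–Ascoli and Dunford–Pettis, and the differentiation theorem for monotone functions. The explicit bounds in (i), (iii), (v) and Corollary 1 are not in [FV].

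Several ingredients have precedents, although all are proved here.

- Quantile coordinates for gradient flows on the line are standard [BCDP, DSBHS]. For lifts of the scheme to $L^2$ in general, see [FKS].
- Lemma 1 is a form of the known description of optimal transport on the circle [DSS].
- Inequality $(\star)$ is a proximal version of the optimality condition for log-optimal portfolios [CT, Chapter 16]. The convexity behind it is the $(0,N)$-convexity of [EKS].
- Step 2 is the usual doubling of variables.
- Inequality (8) is a free transportation inequality, proved as on the line in [LP].
- Error estimates of the order in (vi) go back to [R, NSV].

## 2. Quantile coordinates

Let $K$ be the set of nondecreasing right-continuous functions $X:\mathbb R\to\mathbb R$ with $X(s+1)=X(s)+2\pi$. We regard $K$ as a convex subset of $L^2(0,1)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Its elements oscillate by at most $2\pi$ on $[0,1]$. So, by Helly's selection theorem, every bounded sequence in $K$ has a subsequence converging in norm to an element of $K$.

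Let $[X]\in\mathcal P$ be the image of Lebesgue measure on $(0,1)$ under $X \bmod 2\pi$. We call $X$ a *lift* of $[X]$. Every measure has a lift: take its quantile function as a measure on $[0,2\pi)$ and extend it to $\mathbb R$. Using $(X,Y)$ as a coupling gives

$$d([X],[Y])\le\|X-Y\|.\tag{3}$$

**Lemma 1.** *For $X\in K$ and $\rho\in\mathcal P$, some lift $Y$ of $\rho$ satisfies $\|X-Y\|=d([X],\rho)$.*

*Proof.* Suppose first that $X=x_i$ on $[\frac{i-1}n,\frac in)$, with $(x_i)_{i\in\mathbb Z}$ strictly increasing, and that $\rho$ is an average of $n$ Dirac masses. By Birkhoff's theorem on doubly stochastic matrices, some optimal coupling is a matching. Choosing nearest representatives, we get reals $y_i$ with $y_{i+n}=y_i+2\pi$ such that $y_1,\dots,y_n$ represent the atoms of $\rho$ and

$$n\,d^2([X],\rho)=\sum_{i=1}^n|x_i-y_i|^2.$$

If $y_i>y_{i+1}$ for some $i$, exchange $y_{i+jn}$ and $y_{i+1+jn}$ for all $j\in\mathbb Z$. This lowers the sum by $2(x_{i+1}-x_i)(y_i-y_{i+1})>0$, contradicting optimality. So the step function with values $y_i$ is the required lift.

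In general, approximate $X$ in norm and $\rho$ in $\mathcal P$ by such data. The corresponding lifts are bounded, so a subsequence converges in $K$. By (3), its limit has the required properties. ∎

Let $\Omega$ be the disjoint union of $(0,1)$ and $(0,1)^2$. Give it the measure $\lambda$ equal to $\nu\,ds$ on the interval and $\kappa\,ds\,ds'$ on the square, so that $\lambda(\Omega)=c$. For $X\in K$, define a nonnegative function $g_X\in L^1(\lambda)$ by

$$g_X(s)=X'(s),\qquad g_X(s,s')=\Big|\sin\frac{X(s)-X(s')}2\Big|,$$

where $X'$ is the almost-everywhere derivative. **The map $X\mapsto g_X$ is concave.** Indeed, $X'$ is linear in $X$. For $0<s'<s<1$, the quantity $\frac12(X(s)-X(s'))$ is linear in $X$ and lies in $[0,\pi]$, where the sine is nonnegative and concave.

**Lemma 2.** *$F$ is lower semicontinuous, and*
$$E(X):=F([X])=-\int_\Omega\log g_X\,d\lambda .$$
*In particular, $E$ is convex and lower semicontinuous on $K$.*

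*Proof.* The interaction term is lower semicontinuous because its kernel is an increasing limit of continuous functions. The set of probability densities with $\int f\log f\le C$ is convex, uniformly integrable, and closed in $L^1$ by Fatou's lemma. By Dunford–Pettis it is weakly compact in $L^1$, hence closed in $\mathcal P$. So $\mathcal U$ is lower semicontinuous too.

For the formula, we need only show that $\mathcal U(\mu)=-\int_0^1\log X'\,ds$ when $\mu=[X]$. If $X$ is constant on an interval, both sides are $+\infty$. Otherwise there is a continuous nondecreasing $M$ with $M(X(s))=s$, and $dM$ is the periodic extension of $\mu$.

Write $\mu=f\,dx+\mu_{\rm sing}$. The differentiation theorem for monotone functions [S, Chapter IV] says that $M'=f$ Lebesgue-a.e. and $M'=+\infty$ $\mu_{\rm sing}$-a.e. Hence $\mathcal U(\mu)=\int\log M'\,d\mu$, whether or not $\mu_{\rm sing}=0$. Taking difference quotients in $M(X(s))=s$ gives $M'(X(s))=1/X'(s)$ for a.e. $s$, and the formula follows. ∎

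## 3. The basic inequality

Fix a lift $X^0$ of $\mu_0$. For $k\ge1$, put

$$X^k=\operatorname*{argmin}_{Z\in K}\Big\{E(Z)+\frac{\|Z-X^{k-1}\|^2}{2\tau}\Big\},\qquad V^k=\frac{X^k-X^{k-1}}\tau.\tag{4}$$

The functional is finite at $Z(s)=2\pi s$, is strictly convex, and has compact sublevel sets. So $X^k$ exists, is unique and has finite energy. Also $E(X^k)\le E(X^{k-1})$.

Suppose that $\mu^{k-1}=[X^{k-1}]$. By (3) and Lemma 1, the functional in (2) at $\rho$ is the minimum of the functional in (4) over the lifts of $\rho$. By induction, (2) therefore has the unique solution $\mu^k=[X^k]$.

**Lemma 3.** *For all $k\ge1$ and $Z\in K$,*

$$\int_\Omega\frac{g_Z}{g_{X^k}}\,d\lambda\le c+\langle V^k,Z-X^k\rangle.\tag{$\star$}$$

*Consequently,*

$$E(X^k)-E(Z)\le\langle V^k,Z-X^k\rangle\le\frac{\|X^{k-1}-Z\|^2-\|X^k-Z\|^2}{2\tau},\tag{5}$$

$$\|V^k\|^2\le\frac c{k\tau}.\tag{6}$$

*Proof.* Since $E(X^k)<\infty$, we have $g_{X^k}>0$ $\lambda$-a.e. Put $q=g_Z/g_{X^k}$ and $Z_\varepsilon=X^k+\varepsilon(Z-X^k)$, with $0<\varepsilon\le\frac12$. Concavity of $g$ and minimality of $X^k$ give

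$$\int\log\big(1+\varepsilon(q-1)\big)\,d\lambda\le E(X^k)-E(Z_\varepsilon)\le\varepsilon\langle V^k,Z-X^k\rangle+O(\varepsilon^2).$$

After division by $\varepsilon$, the integrand is at least $-2$ and tends to $q-1$. Fatou's lemma gives $(\star)$.

The first inequality in (5) follows from $\log q\le q-1$. The second follows by expanding the square.

For (6), put $v_k=\|V^k\|\sqrt{\tau/c}$. Taking $Z=X^{k-1}$ and $Z=X^{k+1}$ in $(\star)$ gives

$$\int\frac{g_{X^{k-1}}}{g_{X^k}}\,d\lambda\le c(1-v_k^2),\qquad\int\frac{g_{X^{k+1}}}{g_{X^k}}\,d\lambda\le c(1+v_kv_{k+1}).$$

The first inequality shows that $v_k\le1$. Multiply the first, at index $k+1$, by the second. The integrands are reciprocal, so Cauchy–Schwarz gives

$$1\le(1-v_{k+1}^2)(1+v_kv_{k+1}).$$

This forces $v_{k+1}\le v_k$. Hence $1\le(1-v_{k+1}^2)(1+v_k^2)$, that is, $v_{k+1}^2\le v_k^2/(1+v_k^2)$. By induction, $v_k^2\le1/k$. ∎

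## 4. Proof of the theorem

### Step 1. Existence

Let $X_t^\tau$ be the piecewise affine curve with $X^\tau_{k\tau}=X^k$. By (6), its speed at time $t$ is at most $\sqrt{c/t}$, and it lies within $\sqrt{c\tau}$ of both $X^{\lfloor t/\tau\rfloor}$ and $X^{\lceil t/\tau\rceil}$. By Arzelà–Ascoli, every sequence $\tau\to0$ has a subsequence along which these three curves converge locally uniformly on $[0,\infty)$ to a curve $X_t\in K$. The limit satisfies

$$X_0=X^0,\qquad\|X_b-X_a\|\le2\sqrt c\,(\sqrt b-\sqrt a)\quad(0\le a<b).$$

Let $E(Z)<\infty$. Multiply (5) by $\tau$ and sum over $\lceil a/\tau\rceil<k\le\lceil b/\tau\rceil$. Since $E$ is lower semicontinuous and bounded below, Fatou's lemma gives

$$\tfrac12\|X_b-Z\|^2-\tfrac12\|X_a-Z\|^2\le\int_a^b\big(E(Z)-E(X_t)\big)\,dt.\tag{7}$$

Put $\mu_t=[X_t]$. Given $\rho$ of finite energy, Lemma 1 provides a lift $Z$ with $\|X_a-Z\|=d(\mu_a,\rho)$. By (3), $\|X_b-Z\|\ge d(\mu_b,\rho)$. So (7) implies (EVI). The convergence and the modulus of continuity also pass to $\mathcal P$ by (3).

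### Step 2. Uniqueness and contraction: (i) and (ii)

Let $\mu_t$ and $\rho_t$ be any two gradient flows. Their energies are locally integrable in time, by (EVI) tested with $m$. Put $D(a,b)=\frac12d^2(\mu_a,\rho_b)$, a continuous function. For $h>0$,

$$\frac d{dt}\iint_{[t,t+h]^2}D=\int_t^{t+h}\big(D(t+h,b)-D(t,b)\big)\,db+\int_t^{t+h}\big(D(a,t+h)-D(a,t)\big)\,da .$$

By (EVI), the first term is at most $\iint_{[t,t+h]^2}(F(\rho_b)-F(\mu_a))\,da\,db$, and the second is at most the negative of this integral. So $h^{-2}\iint_{[t,t+h]^2}D$ is nonincreasing in $t$. Letting $h\to0$ shows that $d(\mu_t,\rho_t)$ is nonincreasing.

This gives contraction and uniqueness. Uniqueness gives the semigroup property and the convergence of the whole family $\mu^\tau$. Thus (i) and (ii) hold.

### Step 3. Equilibrium: (iv) and (v)

We claim that

$$F(\mu)-F(m)\ge\frac\kappa4\,d^2(\mu,m)\qquad(\mu\in\mathcal P).\tag{8}$$

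Jensen's inequality gives $\mathcal U(\mu)\ge\mathcal U(m)$, so it suffices to treat the interaction term. Write a lift of $\mu$ as $2\pi s+u(s)$, where $u$ is $1$-periodic with mean $\bar u$. With $w(x)=-\log\sin(x/2)$, the interaction term equals

$$\kappa\int_0^1\!\!\int_0^1w\big(2\pi r+u(s+r)-u(s)\big)\,ds\,dr.$$

For fixed $r$, expand $w$ at $2\pi r$, using $w''\ge\frac14$ on $(0,2\pi)$. The linear term has zero integral in $s$. So the interaction term exceeds its value at $m$ by at least

$$\frac\kappa8\int_0^1\!\!\int_0^1|u(s+r)-u(s)|^2\,ds\,dr=\frac\kappa4\|u-\bar u\|^2.$$

Since $2\pi s+\bar u$ is a lift of $m$, (3) gives (8).

Thus $m$ is the unique minimizer. The constant curve $m$ satisfies (EVI), so $S_tm=m$. By (EVI) and (8), the continuous function $y(t)=d^2(\mu_t,m)$ satisfies $y(b)-y(a)\le-\frac\kappa2\int_a^by$ for all $a<b$. Hence both $y$ and $e^{\kappa t/2}y$ are nonincreasing.

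Finally, take a lift $Z$ of $m$ with $\|X^0-Z\|=d(\mu_0,m)$, and sum (5) over the first $k=\lceil t/\tau\rceil$ steps. The energies are nonincreasing, so

$$2t\big(F(\mu^k)-F(m)\big)\le d^2(\mu_0,m).$$

Letting $\tau\to0$ and using lower semicontinuity completes (iv) and (v).

### Step 4. No concentration: (iii)

By (iv), $F(\mu_t)<\infty$ for $t>0$. So $\mu_t$ is absolutely continuous if $\nu>0$.

Now let $\nu\ge0$ and $k=\lceil t/\tau\rceil$. Let $I$ be an open arc of length $\ell$ and mass $p=\mu^k(I)>0$. View $I$ as a real interval. Its preimage $J$ under $X^k$ is an interval of length $p\le1$; call its midpoint $\sigma$. We apply $(\star)$ to

$$Z(s)=X^k(\sigma)+\pi\lfloor2(s-\sigma)\rfloor,$$

which belongs to $K$ and satisfies $|Z-X^k|\le2\pi$.

If $s,s'\in J$ lie on opposite sides of $\sigma$, then $g_Z(s,s')=1$ and $g_{X^k}(s,s')\le\ell/2$ almost everywhere. These pairs have area $p^2/2$. By periodicity, the integral over the square in $(\star)$ may be taken over $(\sigma-\frac12,\sigma+\frac12)^2$. Using (6), we get

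$$\kappa\,p^2/\ell\le c+2\pi\sqrt{c/t}.$$

Since $I$ is open, the bound passes to the weak limit. Thus $\mu_t(I)\le C_t\,\ell^{1/2}$, with $C_t$ independent of $I$. A set of Hausdorff dimension less than $1/2$ can be covered by open arcs with $\sum_i\ell_i^{1/2}$ arbitrarily small, so it is $\mu_t$-null.

### Step 5. The error estimate: (vi)

Suppose that $F(\mu_0)<\infty$. Taking $Z=X^{k-1}$ in (5) gives $\tau\|V^k\|^2\le E(X^{k-1})-E(X^k)$. Sum over $k$ and use weak lower semicontinuity of the $L^2$ norm. The limit curve of Step 1 then satisfies

$$\int_0^\infty\|\dot X_r\|^2\,dr\le F(\mu_0)-F(m).$$

Fix any $\tau>0$ and $t\ge0$, and put $k=\lfloor t/\tau\rfloor$. By (3), it suffices to prove

$$\|X_t-X^k\|^2\le\tau\int_0^t\|\dot X_r\|^2\,dr.\tag{9}$$

For $k=0$ this is Cauchy–Schwarz. For $k\ge1$, put $t_0=0$ and $t_j=t-(k-j)\tau$ for $1\le j\le k$. Let $e_j=X_{t_j}-X^j$, so that $e_0=0$.

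Fix $j\ge1$ and write $a=t_{j-1}$, $b=t_j$, $h=(b-a)/\tau$ and $V=V^j$. Then $h\in[1,2)$, and $h=1$ unless $j=1$. Apply (7) with $Z=X^j$, and then (5) with $Z=X_r$:

$$\|e_j\|^2\le\|e_{j-1}-\tau V\|^2+2\int_a^b\langle V,X_r-X^j\rangle\,dr.$$

Insert $X_r-X^j=e_{j-1}-\tau V+\int_a^r\dot X$. The last summand contributes

$$2\int_a^b(b-r)\langle V,\dot X_r\rangle\,dr\le\frac{h^3}3\tau^2\|V\|^2+\tau\int_a^b\|\dot X_r\|^2\,dr,$$

by Young's inequality. Therefore

$$\|e_j\|^2-\|e_{j-1}\|^2\le2(h-1)\tau\langle V,e_{j-1}\rangle+\Big(1-2h+\frac{h^3}3\Big)\tau^2\|V\|^2+\tau\int_a^b\|\dot X_r\|^2\,dr.$$

The first term on the right vanishes, because $h=1$ or $e_{j-1}=0$. The cubic is convex on $[1,2]$ and negative at both endpoints, so the second term is nonpositive. Summing over $j$ gives (9). The theorem is proved. ∎

## 5. Two further consequences of $(\star)$

This section is not needed for the theorem. It recovers the inviscid limit [FV, Theorem 4.3], now with a rate, and shows that the flow solves (1).

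**Corollary 1.** *Let $\mu_t$ and $\rho_t$ be the flows with viscosities $\nu$ and $0$, with the same $\kappa$ and the same initial measure. Then $d^2(\mu_t,\rho_t)\le2\nu t$.*

*Proof.* Let $X^k$ and $Y^k$ be the two lifted schemes, with $X^0=Y^0$, and put $D^k=X^k-Y^k$. Write $(\star)$ for each scheme, taking the other as $Z$ and keeping only the integral over the square. Add the two inequalities and use $q+1/q\ge2$:

$$2\kappa\le2\kappa+\nu-\tau^{-1}\langle D^k-D^{k-1},D^k\rangle.$$

Hence $\|D^k\|^2-\|D^{k-1}\|^2\le2\nu\tau$. Sum over $k$, use (3), and let $\tau\to0$. ∎

**Corollary 2.** *The flow is a weak solution of (1). That is, for $\varphi\in C^\infty(\mathbb T)$,*

$$\int\varphi\,d\mu_t-\int\varphi\,d\mu_0=\int_0^tL(\mu_r)\,dr,$$

*where*

$$L(\mu)=\nu\int\varphi''\,d\mu+\kappa\iint G\,d\mu\,d\mu,\qquad G(x,y)=\frac{\varphi'(x)-\varphi'(y)}2\cot\frac{x-y}2.$$

*Proof.* Setting $G(x,x)=\varphi''(x)$ makes $G$ continuous, so $L$ is continuous on $\mathcal P$. For small $\varepsilon$ of either sign, $Z=X^k+\varepsilon\varphi'(X^k)$ lies in $K$. The ratio $g_Z/g_{X^k}$ equals $1+\varepsilon\varphi''(X^k)$ on the interval. On the square it equals $1+\varepsilon G(X^k(s),X^k(s'))+O(\varepsilon^2)$, uniformly. So $(\star)$ gives $\langle V^k,\varphi'(X^k)\rangle=L(\mu^k)$. By Taylor's formula and (6),

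$$\int\varphi\,d\mu^k-\int\varphi\,d\mu^{k-1}=\tau L(\mu^k)+O(\tau/k).$$

Sum over $k\le t/\tau$ and let $\tau\to0$. ∎

For $\mu_0=\delta_0$, the choice $\varphi=1-\cos x$ gives $d^2(\mu_t,\delta_0)\ge(2c+o(1))t$ as $t\to0$. So the square-root modulus in (i) has the right order, and local Lipschitz continuity cannot in general include $t=0$.
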